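\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}

\def\ra{\rightarrow}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\cX{{\mathcal X}}
\def\cN{{\mathcal N}}
\def\cQ{{\mathcal Q}}
\def\Rat{\mathrm{Rat}}
\def\SRat{\mathrm{SRat}}
\def\Jac{\mathrm{Jac}}
\def\dist{\mathrm{dist}}

\title[Rationality loci]{Prescribing the rational fibers in a family of fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which sets occur as the locus of rational fibers in a
holomorphic family of smooth projective varieties over a disc, and in a
continuous family over the real line. All of them are realized by
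quadric surface bundles over the plane. We also show that rationality
does not specialize in differentiable families.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove a converse to the specialization
theorem for rationality. In a smooth projective family of complex
varieties, the rational fibers are parametrized by a countable union of
closed subvarieties. This is due to de Fernex and Fusi for threefolds
\cite{dFF} and to Kontsevich and Tschinkel in general \cite{KT}.
Nicaise and Shinder proved the same for stable rationality \cite{NS}.
Hassett, Pirutka and Tschinkel showed that the union can be dense
without being the whole base, already for fourfolds \cite{HPT}. Their
rational fibers lie over Noether--Lefschetz loci, which are very
special subsets. We show that for families over a disc, countability is
the only restriction.

By a {\em holomorphic}, {\em differentiable} or {\em continuous family}
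over a manifold $S$ we mean the pull-back of a smooth projective
morphism of complex varieties $\cX\ra B$ along a holomorphic,
$C^\infty$ or continuous map $S\ra B$. Its {\em rationality locus} is
the set of points of $S$ with rational fiber. The family
{\em realizes} a subset $Z\subset S$ if its fibers over $Z$ are
rational and none of its other fibers is stably rational.

\begin{theo}\label{theo:hol}
Every countable subset of a bounded domain $S\subset\bC^m$ is realized
by a holomorphic family of smooth projective fourfolds over $S$.

A subset of the unit disc is the rationality locus of a holomorphic
family of smooth projective varieties if and only if it is countable or
the whole disc.
\end{theo}

Finite sets count as countable. For instance, there is a family of
fourfolds $X_w$, $|w|<1$, in which $X_w$ is rational exactly when $w$
is an algebraic number. There is another in which $X_w$ is rational
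exactly when $w\in\{1/2,1/3,1/4,\ldots\}$.

\begin{theo}\label{theo:real}
Consider families of smooth hypersurfaces of bidegree $(2,2)$ in
$\bP^2\times\bP^3$.
\begin{enumerate}
\item Every open subset of a $C^\infty$ manifold is realized by a
differentiable family.
\item Every countable union of closed subsets of $\bR$ is realized by a
continuous family. No other subset of $\bR$ is the rationality locus of
a continuous family of smooth projective varieties.
\end{enumerate}
\end{theo}

In particular, there is a differentiable family $X_t$, $t\in\bR$, such
that $X_t$ is rational for all $t\ne0$ and $X_0$ is not stably
rational. Thus the theorems of \cite{KT,NS} fail for differentiable
families in the sense of Kodaira and Spencer. Taking products with
projective spaces gives both theorems in every dimension at least four.

Theorem~\ref{theo:hol} requires control of every fiber. It is not enough
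to know that the very general member of an algebraic family is
irrational, because a holomorphic disc cannot in general avoid a dense
union of hypersurfaces. We need the exceptions to have large
codimension.

\begin{theo}\label{theo:codim}
Let $e\ge2$ be even. In the space of smooth hypersurfaces of bidegree
$(e,2)$ in $\bP^2\times\bP^3$, let $c(e)$ be the least codimension of a
subvariety all of whose members are stably rational. Then
$$\binom e2\le c(e)\le\binom{e+2}2-3.$$
\end{theo}

There are two geometric ideas in the proofs. The first concerns the
specialization method of Voisin \cite{Voisin} and Colliot-Th\'el\`ene
and Pirutka \cite{CTP}, in the form given to it by Schreieder
\cite{Sch19}. We replace the single reference variety of \cite{HPT} by
a large {\em complete} family of birational models of it. Every
subvariety of small codimension meets this family, and so cannot consist
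of stably rational fourfolds. Birational models of the same variety were
used in \cite{Sch18} to treat very general quadric surface bundles.

The second idea refines the infinitesimal criterion for density of
Noether--Lefschetz loci, which goes back to Green and was applied to
rationality in \cite{voisin-stable,HPT}. We show that near any point one
can impose two Hodge classes transversally. One can then travel within
the rationality locus by keeping one class fixed while changing the
other. The remaining step is an interpolation argument in the spirit of
St\"ackel \cite{Sta}.

The families in Theorems~\ref{theo:hol} and~\ref{theo:real} are
transcendental, and we do not characterize the rationality loci of
algebraic families. Nor do we settle the two main problems left by
\cite{HPT}: deformation invariance of rationality for projective
threefolds, and stable rationality of very general cubic fourfolds.

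\section{Generalities}
\label{sect:gen}

We collect the general results that we use.

\begin{theo}[\cite{dFF,KT,NS}; see also {\cite[Theorem 5.4]{RS}}]
\label{theo:closed}
Let $\cX\ra B$ be a smooth projective morphism of complex varieties with
connected fibers. The set of $b\in B(\bC)$ such that $\cX_b$ is rational
is a countable union of closed subvarieties. The same holds for stable
rationality.
\end{theo}

The next statement is Schreieder's specialization theorem \cite{Sch19}.
We give the case we need of the formulation in \cite[Theorem 2.1]{BBPZ}.
It makes no assumption on the special fiber over proper closed subsets
of $\bP^2$.

\begin{theo}\label{theo:special}
Let $\cX$ be proper and flat over a discrete valuation ring with residue
field $\bC$, with geometrically integral generic fiber. Let $Y$ be an
irreducible component of the special fiber $\cX_0$, and $f:Y\ra\bP^2$ a
surjective morphism whose generic fiber $Q$ is a smooth quadric surface.
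Assume that $\cX_0$ is smooth along $Q$, and that there is a class
$\alpha\in H^2(\bC(\bP^2),\bZ/2)$ such that
\begin{itemize}
\item $f^*\alpha$ is a nonzero element of $H^2_{nr}(\bC(Y)/\bC,\bZ/2)$;
\item $\alpha$ vanishes over the function field of some smooth integral
closed subvariety of $Q$.
\end{itemize}
Then the geometric generic fiber of $\cX$ is not stably rational.
\end{theo}

Finally, the geometric generic fiber of a family of complex varieties is
isomorphic to a very general closed fiber, compatibly with an
isomorphism of ground fields \cite[Lemma 2.1]{Vial}. So it is stably
rational if all closed fibers over a dense open set are.

\section{Quadric surface bundles}
\label{sect:quadric}

We use coordinates $(x,y,z)$ on $\bP^2$ and $(s,t,u,v)$ on $\bP^3$. Let
$e\ge2$ be even, and let $V_e$ be the vector space of forms of bidegree
$(e,2)$. We regard its elements as symmetric $4\times4$ matrices $A$ of
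forms of degree $e$ in $x,y,z$. A nonzero $A$ defines a hypersurface
$X_A\subset\bP^2\times\bP^3$. Let
$$\Rat_e\subset\SRat_e\subset B_e\subset V_e$$
be the sets of $A$ for which $X_A$ is, respectively, smooth and
rational, smooth and stably rational, or smooth. For $A\in B_e$ the
projection $X_A\ra\bP^2$ is a quadric surface bundle. Applying
Theorem~\ref{theo:closed} over the image of $B_e$ in $\bP(V_e)$, we write
\begin{equation}\label{eqn:union}
\SRat_e=B_e\cap\bigcup_{j\ge1}W_j,
\end{equation}
where each $W_j\subset V_e$ is an irreducible closed cone meeting $B_e$.

The following is proved in \cite{HPT} for $e=2$ and by Paulsen
\cite{Pau} in general.

\begin{theo}\label{theo:dense}
The set $\Rat_e$ is dense in $B_e$ for the Euclidean topology.
\end{theo}

We also need the criterion on which it rests.

\begin{prop}[{\cite[Section 3]{HPT}}]\label{prop:odd}
Let $A\in B_e$. If $X_A$ carries an integral class of type $(2,2)$ whose
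degree on the fibers of $X_A\ra\bP^2$ is odd, then $X_A$ is rational.
\end{prop}

\begin{exam}\label{exam:section}
Fix $p\in\bP^3$. The hypersurfaces containing $\bP^2\times\{p\}$ form a
linear subspace of $V_e$ of codimension $\binom{e+2}2$. A general one is
smooth away from $\bP^2\times\{p\}$ by Bertini's theorem. It is smooth
along $\bP^2\times\{p\}$ too, since its normal derivatives there are
three general forms of degree $e$, which have no common zero. It has a
section over $\bP^2$ and is therefore rational.

The coefficients of the monomials in $x,y,z$ in its equation are
$\binom{e+2}2\ge6$ general quadrics through $p$. Their only common zero
is $p$. Letting $p$ vary, we obtain a subvariety of $B_e$ of codimension
$\binom{e+2}2-3$ contained in $\Rat_e$.
\end{exam}

\begin{exam}\label{exam:HPT}
Let
$$A_*=\mathrm{diag}\bigl(yz,\ xz,\ xy,\ x^2+y^2+z^2-2(xy+xz+yz)\bigr)\in V_2.$$
By \cite[Section 4]{HPT}, the symbol $\alpha=(x/z,y/z)$ pulls back to a
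nonzero unramified class on $X_{A_*}$. The plane section $v=0$ of the
generic fiber is the smooth conic associated with $\alpha$, so $\alpha$
vanishes over its function field.
\end{exam}

\section{A complete family of special fibers}
\label{sect:complete}

Write $e=2k+2$. For a $4\times4$ matrix $M$ of forms of degree $k$ in
$x,y,z$, put
$$A(M)=M^{\mathsf T}A_*M\in V_e.$$

\begin{prop}\label{prop:avoid}
If $\det M$ is not identically zero, then $A(M)$ lies on none of the
cones $W_j$.
\end{prop}

\begin{proof}
Suppose $A(M)\in W_j$. Choose an irreducible curve in $W_j$ which passes
through $A(M)$ and meets $B_e$. Let $R$ be the local ring of its
normalization at a point over $A(M)$. We obtain a hypersurface
$\cX\subset\bP^2_R\times_R\bP^3_R$, which is flat over $R$ because
$A(M)\ne0$. Its generic fiber is smooth and geometrically integral. By
\eqref{eqn:union} and the last remark of Section~\ref{sect:gen}, its
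geometric generic fiber is stably rational.

The special fiber $X_{A(M)}$ may be reducible or non-reduced. Let
$U\subset\bP^2$ be the dense open set where $\det M\cdot\det A_*\ne0$.
Over $U$, the matrix $M$ defines an isomorphism of smooth quadric
bundles
$$X_{A(M)}|_U\simeq X_{A_*}|_U.$$
Let $Y$ be the closure of $X_{A(M)}|_U$. It is a component of the
special fiber, and the special fiber is smooth along the generic fiber
of $Y\ra\bP^2$. Example~\ref{exam:HPT} gives the other hypotheses of
Theorem~\ref{theo:special}. Hence the geometric generic fiber of $\cX$
is not stably rational, a contradiction.
\end{proof}

\begin{lemm}\label{lemm:linear}
There is a vector space $\Lambda$ of dimension $\binom e2$ of
$4\times4$ matrices of forms of degree $k$, such that $\det M\ne0$ for
all nonzero $M\in\Lambda$.
\end{lemm}

\begin{proof}
Take the matrices
$$M=\begin{pmatrix}
l_0&xl_3&xl_2&xl_1\\
zl_1&l_0&xl_3&xl_2\\
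zl_2&zl_1&l_0&xl_3\\
zl_3&zl_2&zl_1&l_0
\end{pmatrix},$$
where $l_0$ has degree $k$ and $l_1,l_2,l_3$ have degree $k-1$. They
form a space of dimension
$$\binom{k+2}2+3\binom{k+1}2=(k+1)(2k+1)=\binom e2.$$
Set $z=1$, and consider the quartic field extension
$\bC(x,y)(\theta)$ of $\bC(x,y)$ with $\theta^4=x$. Then $M$ is the
matrix of multiplication by $l_0+l_1\theta+l_2\theta^2+l_3\theta^3$ in
the basis $1,\theta,\theta^2,\theta^3$. It is invertible unless all the
$l_i$ vanish.
\end{proof}

\begin{prop}\label{prop:codim}
Each $W_j$ has codimension at least $\binom e2$ in $V_e$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemm:linear}, the map $M\mapsto A(M)$ on $\Lambda$ is
given by quadratic forms with no common nontrivial zero. It therefore
defines a finite morphism $\bP(\Lambda)\ra\bP(V_e)$. The image is a
closed subvariety of dimension $\binom e2-1$. By
Proposition~\ref{prop:avoid} it is disjoint from $\bP(W_j)$. Two closed
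subvarieties of a projective space meet as soon as the dimension of one
is at least the codimension of the other, so the result follows.
\end{proof}

\section{Analysis of pairs of Hodge classes}
\label{sect:hodge}

In this section $e=2$. Fix any $A_0\in B_2$. Let $G$ be the equation of
$X=X_{A_0}$, and let $\Jac(G)$ be the quotient of
$\bC[x,y,z;s,t,u,v]$ by the partial derivatives of $G$. We use the
following facts from \cite[Section 6]{HPT}:
$$H^{4,0}(X)=0,\qquad H^{3,1}(X)\simeq\Jac(G)_{(1,0)}\simeq\bC^3,$$
$$H^{2,2}(X)_{van}\simeq\Jac(G)_{(3,2)}\simeq\bC^{37}.$$
The derivative of the period map in a direction $\xi\in V_2$ is
multiplication by $\xi$, up to a nonzero constant. We identify the
vanishing cohomology with the orthogonal complement of the classes
coming from $\bP^2\times\bP^3$. The intersection form
$\langle\ ,\ \rangle$ is nondegenerate on $H^{2,2}(X)_{van}$.

\begin{lemm}\label{lemm:rank}
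For every nonzero linear form $\omega$ in $x,y,z$, multiplication by
$\omega$ from $V_2$ to $\Jac(G)_{(3,2)}$ has rank at least $6$.
\end{lemm}

\begin{proof}
Let $P=\bC[x,y,z;s,t,u,v]/(\omega)$, a polynomial ring. The cokernel of
the map is the quotient of $P_{(3,2)}$ by the multiples of the partial
derivatives of $G$. As $\dim P_{(3,2)}=40$, it suffices to find nine
independent multiples. The cokernel then has dimension at most
$31=37-6$.

Suppose that the images in $P$ of the derivatives with respect to
$s,t,u,v$ span a space of dimension at most one. After a linear change
of these variables,
$$G=f(x,y,z)s^2+\omega G',$$
with $G'$ of bidegree $(1,2)$. Then $X$ is singular along the nonempty
set $\{\omega=s=G'=0\}$, which is excluded.

So two of these images $g_1,g_2\in P_{(2,1)}$ are linearly independent.
The subspaces $g_1P_{(1,1)}$ and $g_2P_{(1,1)}$ have dimension $8$. They
are distinct, since $g_i$ is the greatest common divisor of the elements
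of $g_iP_{(1,1)}$. Their sum has dimension at least $9$.
\end{proof}

Over a small ball around $A_0$, identify all the groups $H^4(X_A,\bR)$
with $H=H^4(X,\bR)$. Choose a holomorphic frame
$\omega_1(A),\omega_2(A),\omega_3(A)$ of $H^{3,1}(X_A)$, and set
$$\Phi(A,\lambda)=\bigl(\langle\lambda,\omega_i(A)\rangle\bigr)_{i=1,2,3}
\in\bC^3.$$
A class $\lambda\in H$ has type $(2,2)$ on $X_A$ if and only if
$\Phi(A,\lambda)=0$. We call two real classes $\gamma,\gamma'$ of type
$(2,2)$ on $X$ {\em transverse} if
$$A\mapsto\bigl(\Phi(A,\gamma),\Phi(A,\gamma')\bigr)\in\bC^6$$
is a submersion at $A_0$. This is a Zariski open condition on
$(\gamma,\gamma')$. It also persists when $A_0$ and the two
$(2,2)$-classes are varied slightly.

\begin{prop}\label{prop:transverse}
Every $X_{A_0}$ with $A_0\in B_2$ carries a transverse pair.
\end{prop}

\begin{proof}
For $\gamma,\gamma'\in H^{2,2}(X)_{van}$, the submersion condition fails
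exactly when there is a nonzero pair $(\omega,\omega')$ of linear forms
such that
$$\langle\gamma,\xi\omega\rangle+\langle\gamma',\xi\omega'\rangle=0
\qquad\text{for all }\xi\in V_2.$$
For fixed $(\omega,\omega')$, Lemma~\ref{lemm:rank} shows that this
imposes at least six linear conditions on $(\gamma,\gamma')\in\bC^{74}$.
Up to scalars, the pairs $(\omega,\omega')$ form a $\bP^5$. So the
condition fails on a subvariety of dimension at most $5+68=73$. The
space $H^{2,2}(X)_{van}$ is defined over $\bR$, and its real points are
Zariski dense. Thus some real pair lies outside this subvariety.
\end{proof}

Let $\cQ\subset H$ be the set of classes $\lambda/n$, where $n$ is a
positive integer and $\lambda$ is integral of odd degree on the fibers.
Such $\lambda$ exist, by Example~\ref{exam:section} and the
connectedness of $B_2$. They form a coset of a sublattice of index two,
so $\cQ$ is dense in $H$. Proposition~\ref{prop:odd} gives
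\begin{equation}\label{eqn:rat}
\lambda\in\cQ\ \text{ and }\ \Phi(A,\lambda)=0
\quad\Longrightarrow\quad A\in\Rat_2.
\end{equation}

Let $(\gamma,\gamma')$ be a transverse pair and $O$ a neighborhood of
$A_0$ in $B_2$. Choose a linear map $p:V_2\ra\bC^{54}$ such that
$$A\mapsto\bigl(\Phi(A,\gamma),\Phi(A,\gamma'),p(A-A_0)\bigr)$$
is a local isomorphism at $A_0$. We apply the inverse function theorem
with parameters. It gives neighborhoods $N,N'\subset H$ of
$\gamma,\gamma'$, a polydisc
$\Pi\subset\bC^3\times\bC^3\times\bC^{54}$ centered at $0$, and a
$C^\infty$ map
\begin{equation}\label{eqn:beta}
\beta:N\times N'\times\Pi\ra O,\qquad\beta(\gamma,\gamma',0)=A_0,
\end{equation}
such that $A=\beta(\lambda,\lambda',w)$ satisfies
$$\bigl(\Phi(A,\lambda),\Phi(A,\lambda'),p(A-A_0)\bigr)=w.$$
After shrinking $N$ and $N'$, all the images
$\beta(\lambda,\lambda',\Pi)$ contain a fixed neighborhood $O_1$ of
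$A_0$.

Call a real $(2,2)$-class {\em free} if it belongs to a transverse pair.
Let $\Rat_2^\circ\subset\Rat_2$ be the set of $A$ such that $X_A$
carries a free class lying in $\cQ$.

\begin{prop}\label{prop:paths}
The set $\Rat_2^\circ$ is dense in $B_2$. If $O\subset B_2$ is open and
connected, any two points of $\Rat_2^\circ\cap O$ are joined by a path
in $\Rat_2\cap O$.
\end{prop}

\begin{proof}
For $\lambda,\lambda'\in\cQ$ tending to $\gamma,\gamma'$, the points
$\beta(\lambda,\lambda',0)$ lie in $\Rat_2^\circ$ and tend to $A_0$.
This proves density.

Take $\lambda\in N\cap\cQ$, $\lambda'\in N'\cap\cQ$ and $A,A'\in O_1$
with $\Phi(A,\lambda)=\Phi(A',\lambda')=0$. By \eqref{eqn:rat}, the
images under $\beta(\lambda,\lambda',\cdot)$ of radial segments in $\Pi$
join both $A$ and $A'$ to $\beta(\lambda,\lambda',0)$ within
$\Rat_2\cap O$. Varying $(A,\lambda)$ and $(A',\lambda')$ separately, we
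see that all these points lie in one path component of $\Rat_2\cap O$.

Let $\cN$ be the space of pairs $(A_0,\gamma)$ with $A_0\in O$ and
$\gamma$ free on $X_{A_0}$. We have just attached to each such pair a
path component $c(A_0,\gamma)$ of $\Rat_2\cap O$. It is characterized by
containing $A$ whenever $(A,\lambda)$ is close to $(A_0,\gamma)$,
$\lambda\in\cQ$ and $\Phi(A,\lambda)=0$. The function $c$ is locally
constant on $\cN$, and $c(A_0,\gamma)=c(A_0,\gamma')$ for transverse
pairs.

The classes transverse to a given free class form a nonempty Zariski
open set. So any two free classes on $X_{A_0}$ are transverse to a
common third class, and $c$ depends only on $A_0$. The projection
$\cN\ra O$ is surjective by Proposition~\ref{prop:transverse}. It is
open, since the real $(2,2)$-classes form a real vector bundle and
transversality is an open condition. Hence $c$ is constant. Finally,
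$A_0\in c(A_0,\gamma)$ when $\gamma\in\cQ$.
\end{proof}

\section{Interpolation}
\label{sect:interp}

\begin{prop}\label{prop:interp}
Let $S\subset\bC^m$ be a bounded domain and $Z\subset S$ a countable
set. Let $\Omega\subset\bC^d$ be nonempty and open, and let
$D\subset\Omega$ be dense. Let $T_0\subset T_1\subset\cdots$ be closed
algebraic subsets of $\bC^d$ of codimension greater than $m$. Then there
is a holomorphic map $f:S\ra\Omega$ such that
$$f(Z)\subset D,\qquad f(S\setminus Z)\cap\bigcup_nT_n=\emptyset.$$
\end{prop}

\begin{proof}
We may assume that $S$ lies in the closed unit ball $K$. Let $K'$ be the
open ball of radius $2$, and $\|\cdot\|$ the supremum norm on $K'$.
Write $Z$ as the union of finite sets
$\emptyset=Z_0\subset Z_1\subset\cdots$, each having at most one point
more than its predecessor.

We will construct polynomial maps $f_n:\bC^m\ra\bC^d$ with
\begin{equation}\label{eqn:fn}
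f_n(K)\subset\Omega,\qquad f_n(Z_n)\subset D,\qquad
f_n^{-1}(T_n)\subset Z_n.
\end{equation}

\smallskip
{\em Stability.} Suppose $f_n$ satisfies \eqref{eqn:fn}. We claim that
there are $\epsilon_n>0$ and $\ell_n\ge1$ with the following property.
\begin{itemize}
\item[$(*)_n$] Let $g$ be holomorphic on $K'$. Assume that
$\|g-f_n\|\le\epsilon_n$ and that $g-f_n$ vanishes to order at least
$\ell_n$ at each point of $Z_n$. Then $g(K)\subset\Omega$ and
$g^{-1}(T_n)\cap K\subset Z_n$.
\end{itemize}
Let $P_1,\ldots,P_r$ be equations of $T_n$. Put
$\delta(w)=\dist(w,Z_n)$, or $\delta=1$ if $Z_n$ is empty. By the
Nullstellensatz, the polynomials $P_i\circ f_n$ generate an ideal
containing a power $I(Z_n)^{\ell_n}$ of the ideal of $Z_n$. Hence there
is $c>0$ with
$$\sum_i|P_i(f_n(w))|\ge c\,\delta(w)^{\ell_n},\qquad w\in K.$$
The Schwarz lemma, applied on unit balls centered at the points of
$Z_n$, gives
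$$|g(w)-f_n(w)|\le\|g-f_n\|\,\delta(w)^{\ell_n},\qquad w\in K.$$
(For $\delta(w)\ge1$ this is trivial.) The $P_i$ are Lipschitz on
bounded sets, so $(*)_n$ holds for small $\epsilon_n$.

\smallskip
{\em Induction.} Let $f_0$ be constant, with value in
$\Omega\setminus T_0$. Given $f_0,\ldots,f_n$, put
$\ell=\max_{i\le n}\ell_i$. If $Z_{n+1}=Z_n$, let $f'=f_n$. Otherwise
let $\zeta$ be the new point. Choose $q\in I(Z_n)^\ell$ with
$q(\zeta)=1$, and set $f'=f_n+qa$. Since $D$ is dense, we can take
$a\in\bC^d$ arbitrarily small with $f'(\zeta)\in D$.

Let $q_1,\ldots,q_h$ generate $I(Z_{n+1})^\ell$. The morphism
$$(\bC^m\setminus Z_{n+1})\times(\bC^d)^h\ra\bC^d,\qquad
(w,a_1,\ldots,a_h)\mapsto f'(w)+\sum_iq_i(w)a_i$$
is smooth. So the preimage of $T_{n+1}$ has dimension less than $dh$,
and does not dominate $(\bC^d)^h$. For general small $a_i$, the map
$f_{n+1}=f'+\sum q_ia_i$ therefore satisfies \eqref{eqn:fn}. We make the
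choices so small that
$$\|f_{n+1}-f_n\|\le2^{-n-1}\min_{i\le n}\epsilon_i.$$

\smallskip
{\em The limit.} The $f_n$ converge uniformly on $K'$ to a holomorphic
map $f$. For each $n$ we have $\|f-f_n\|\le\epsilon_n$, and $f-f_n$
vanishes to order at least $\ell_n$ on $Z_n$. Thus
$f(Z_n)=f_n(Z_n)\subset D$. By $(*)_n$, we have $f(K)\subset\Omega$, and
$f(K\setminus Z)$ does not meet $T_n$.
\end{proof}

\begin{lemm}\label{lemm:approx}
Let $J\subset\bR$ be open, and let $f:J\ra B_2$ and
$\epsilon:J\ra\bR_{>0}$ be continuous. Let $E$ be either $\Rat_2$ or
$B_2\setminus T$, where $T\subsetneq V_2$ is closed and algebraic. Then
there is a continuous map $g:J\ra E$ with $|g-f|<\epsilon$.
\end{lemm}

\begin{proof}
In both cases $E$ has a subset $E^\circ$, dense in $B_2$, such that two
points of $E^\circ$ in an open ball $O\subset B_2$ are joined by a path
in $E\cap O$. For $\Rat_2$ this is Proposition~\ref{prop:paths}. In the
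other case take $E^\circ=E$.

Choose a locally finite subdivision of $J$ into compact intervals $I$,
so fine that each $f(I)$ lies in an open ball $O_I\subset B_2$ of
diameter less than $\min_I\epsilon$. At the common endpoint of adjacent
intervals $I,I'$, let $g$ take a value in $E^\circ\cap O_I\cap O_{I'}$.
Extend $g$ over each $I$ by a path in $E\cap O_I$.
\end{proof}

\section{Proofs of the theorems}

\subsection*{Proof of Theorem~\ref{theo:codim}}
An irreducible subvariety contained in $\SRat_e$ lies in one of the
$W_j$, as $\bC$ is uncountable. So the lower bound follows from
Proposition~\ref{prop:codim}. The upper bound is
Example~\ref{exam:section}. \qed

\subsection*{Proof of Theorem~\ref{theo:hol}}
Choose an even $e$ with $\binom e2>m$. For the disc we can take $e=4$.
By Theorem~\ref{theo:dense} and Proposition~\ref{prop:codim}, we may
apply Proposition~\ref{prop:interp} with
$$\bC^d=V_e,\qquad\Omega=B_e,\qquad D=\Rat_e,\qquad
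T_n=W_1\cup\cdots\cup W_{n+1}.$$
The fourfolds $X_{f(w)}$, $w\in S$, are smooth and are rational for
$w\in Z$. By \eqref{eqn:union}, they are not stably rational for
$w\notin Z$.

Conversely, a holomorphic map from the disc pulls back a closed
subvariety either to a discrete set or to the whole disc. By
Theorem~\ref{theo:closed}, a rationality locus is therefore countable or
the whole disc. The latter case occurs for constant families. \qed

\subsection*{Proof of Theorem~\ref{theo:real}}
(1) Choose $A_0\in B_2\setminus\SRat_2$ and a transverse pair
$(\gamma,\gamma')$ on $X_{A_0}$. Let $\beta$ be as in \eqref{eqn:beta}.

The intervals $I_n=[2^{-n-1},2^{-n}]$, $n\ge0$, cover $(0,1]$. Let
$\chi_n$ be a $C^\infty$ function on $\bR$, equal to $1$ on $I_n$ and
supported in $(0.4\cdot2^{-n},\,1.2\cdot2^{-n})$. Functions with distinct
indices of the same parity have disjoint supports. Put $\gamma_n=\gamma$
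for even $n$ and $\gamma_n=\gamma'$ for odd $n$. Given $\epsilon>0$,
choose $\lambda_n\in\cQ$ with
$$\|\chi_n\|_{C^n}\,|\lambda_n-\gamma_n|\le2^{-n}\epsilon,$$
and define
$$\lambda(r)=\gamma+\sum_{n\text{ even}}\chi_n(r)(\lambda_n-\gamma),
\qquad
\lambda'(r)=\gamma'+\sum_{n\text{ odd}}\chi_n(r)(\lambda_n-\gamma').$$
Both series converge uniformly with all their derivatives. For small
$\epsilon$ they take values in $N$ and $N'$. So
$$a(r)=\beta(\lambda(r),\lambda'(r),0)$$
is a $C^\infty$ map $\bR\ra B_2$ with $a(0)=A_0$. For $r\in I_n$, one of
$\lambda(r),\lambda'(r)$ equals $\lambda_n\in\cQ$. By \eqref{eqn:rat},
$a(r)\in\Rat_2$ for all $r\in(0,1]$.

Now let $U$ be an open subset of a manifold $S$. Choose a $C^\infty$
function $\rho:S\ra[0,1]$ whose zero set is $S\setminus U$. The family
given by $a\circ\rho$ realizes $U$.

\smallskip
(2) By Theorem~\ref{theo:closed}, the rationality locus of any
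continuous family is a countable union of closed sets. Conversely, let
$Z$ be the union of closed subsets
$\emptyset=K_0\subset K_1\subset\cdots$ of $\bR$. Put
$$T_n=(V_2\setminus B_2)\cup W_1\cup\cdots\cup W_n.$$
This is a proper closed algebraic subset of $V_2$, by
Proposition~\ref{prop:codim}. We construct continuous maps
$f_n:\bR\ra B_2$ with
$$f_n(K_n)\subset\Rat_2,\qquad f_n(\bR\setminus K_n)\cap T_n=\emptyset,$$
starting from a constant map $f_0$.

Given $f_0,\ldots,f_n$, consider the positive continuous function
$$\epsilon_n(r)=2^{-n-3}\min\Bigl\{1,\ \dist(r,K_n),\
\min_{i\le n}\dist(f_i(r),T_i)\Bigr\}$$
on $\bR\setminus K_n$. Here the distance to the empty set is $\infty$.
We apply Lemma~\ref{lemm:approx} twice.
\begin{itemize}
\item On $\bR\setminus K_n$, change $f_n$ by less than $\epsilon_n$ so
that it takes values in $\Rat_2$.
\item On $\bR\setminus K_{n+1}$, change the result by less than
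$\min\{\epsilon_n,\dist(\cdot,K_{n+1})\}$ so that it avoids $T_{n+1}$.
\end{itemize}
Each change tends to zero at the boundary of the open set on which it is
made. So we obtain a continuous map $f_{n+1}$ with the required
properties, equal to $f_n$ on $K_n$.

The $f_n$ converge uniformly to a continuous map $f:\bR\ra V_2$. If
$r\in K_n$, then $f(r)=f_n(r)\in\Rat_2$. If $r\notin Z$, then for every
$i$,
$$|f(r)-f_i(r)|\le\sum_{n\ge i}2\epsilon_n(r)
\le\tfrac12\dist(f_i(r),T_i).$$
Thus $f(r)$ lies on no $T_i$, so $X_{f(r)}$ is smooth and not stably
rational. The family given by $f$ realizes $Z$. \qed

\end{document}
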